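# Kleene wands and traces: a short proof by least upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett and Lemay proved that, on an extensive restriction category, Kleene wands, parametrized iteration operators and traces are in bijection. Their proof uses restriction inverses, $n$-ary separating decisions and the Cockett–Lack matrix calculus. We give a proof that uses none of these. A two-line argument shows that a map into a coproduct is the least upper bound of its two parts, and the correspondence between wands and iteration follows in about a page. Everything is derived from the definitions.

## 1. Introduction

**Previous work.** A Kleene wand takes disjoint partial maps $f:X\to X$ and $g:X\to A$ and returns the map "repeat $f$ until $g$ applies, then apply $g$". Wands appear in a talk of Cockett [4] and in work of Cockett, Díaz-Boïls, Gallagher and Hrubeš [5]. Cockett and Lemay [8, Theorem 9.11] proved that, on every extensive restriction category, wands correspond bijectively to parametrized iteration operators, and hence to traces. Theirs is the only complete proof I know. It rests on the theory of decisions and matrices of Cockett and Lack [7, §2]. Goncharov [9] proved a related equivalence, between while-loops and Elgot iteration, for different axioms.

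The passage between iteration operators and traces [11] is classical and holds in any category with finite coproducts. It is due to Căzănescu and Ştefănescu [2] and, in dual form, to Hasegawa [10] and Hyland. Cockett and Lemay quote it from [14, Proposition 6.8].

**What is new.** The contribution is a simpler proof of the Cockett–Lemay theorem, with no added hypotheses. In [8], the formula "row times column is a join" is reached after the matrix calculus and disjoint joins have both been developed. We prove its binary case first, directly from the two decision axioms (Lemma 1). Since least upper bounds are unique, this makes the earlier development unnecessary.

| Step | Proof in [8] | Proof here |
|---|---|---|
| Composites are joins | Matrix product formula [7, Prop. 2.13], matched with $n$-ary joins [8, §8] | Two inequalities (Lemma 1) |
| Maps into $B+C$ are disjoint pairs | Decisions as restriction inverses, and the matrix theorem [7, 2.11, 2.12, 2.15], [8, Lemma 7.9] | Uniqueness of least upper bounds (Lemma 2) |
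| Disjointness axioms and joins | A second axiomatization on idempotents, then calculations with separating decisions [8, Prop. 3.4, Thm 7.10] | Read off from the two lemmas |
| Diagonal axiom | A ternary separating decision, verified through its restriction inverse [8, Lemma 7.12, Prop. 9.10] | Binary pairing twice, since the codiagonal is total |

The statements of our two lemmas are consequences of [7, 8], and the identities for decisions obtained along the way are also recorded in [12]. The final substitution into the first three wand axioms is the same as in [8]. Describing a partial sum by a map into $B+B$ is an idea of Arbib and Manes [13]; see also [3].

Section 2 gives the definitions and the theorem. Section 3 contains the new proof. The appendix proves the classical result on traces, so no step depends on a citation.

## 2. Definitions and statement

The definitions are those of [8]. Composition is diagrammatic: $fg$ means $f$ followed by $g$. We write $\iota_1,\iota_2$ for coproduct injections, $[a,b]$ for copairing, and $\nabla=[1,1]$. Associativity isomorphisms are suppressed.

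### Restriction categories

A *restriction category* assigns to each $f:A\to B$ a map $\overline f:A\to A$ such that
$$
\text{(R1) }\ \overline f f=f,\qquad
\text{(R2) }\ \overline f\,\overline g=\overline g\,\overline f,\qquad
\text{(R3) }\ \overline{\overline g f}=\overline g\,\overline f,\qquad
\text{(R4) }\ f\overline g=\overline{fg}\,f .
$$
A map $f$ is *total* if $\overline f=1$. For parallel maps, $f\le g$ means $f=\overline f g$. We write $f\sqcup g$ for the least upper bound, when it exists.

Assume that there are zero maps with $\overline 0=0$, and finite coproducts with total injections. We use three standard facts [6, 7].

* **(F1)** $\overline{\overline f}=\overline f$, and $\overline{fg}=\overline f$ whenever $g$ is total.
* **(F2)** The relation $\le$ is a partial order preserved by composition. Also $0\le g$ and $\overline k g\le g$.
* **(F3)** Copairing is monotone, and $\nabla$ is total.

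*Verification.* For (F1), R1 gives $\overline 1=1$, so R3 gives the first identity. If $g$ is total, R4 gives $f=\overline{fg}f$. Hence $\overline f=\overline f\;\overline{fg}=\overline{\overline f fg}=\overline{fg}$.

For (F2), R3 and R1 show that $f\le g$ exactly when $f=\overline k g$ for some $k$. Transitivity then follows from R3, and compatibility with precomposition from R4. If $f\le g\le f$, then $f=\overline f\,\overline g f=\overline g f=g$. The rest is immediate.

For (F3), precomposing with the injections and using R4 gives $\overline{[a,b]}=\overline a+\overline b$. Both claims follow. ∎

### Decisions and disjointness

Put $\pi_1=[1,0]$ and $\pi_2=[0,1]$. The *components* of $u:A\to B+C$ are $u_1=u\pi_1$ and $u_2=u\pi_2$. Since $(k+l)\pi_1=\pi_1k$ and $(k+l)\pi_2=\pi_2l$,
$$
hu(k+l)\ \text{ has components }\ hu_1k\ \text{ and }\ hu_2l. \tag{1}
$$

A map $d:A\to A+A$ *decides* $u$ if
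$$
\text{(D1) }\ d\nabla=\overline u,\qquad\qquad \text{(D2) }\ d(u+u)=u(\iota_1+\iota_2).
$$
The restriction category is *extensive* if every such $u$ is decided by some map. (The definition in [8] asks this for all finite coproducts. We use only the binary case.)

A *decision* is a map that decides itself. Maps $f:A\to B$ and $g:A\to C$ are *disjoint*, written $f\perp g$, if some decision has components $\overline f$ and $\overline g$. This is the relation $\perp_d$ of [8]. It depends only on $\overline f$ and $\overline g$.

### Wands and iteration

A *Kleene wand* assigns a map $f\star g:X\to A$ to each disjoint pair $f:X\to X$, $g:X\to A$, subject to four axioms.

* **(W1)** $f\star g=f(f\star g)\sqcup g$.
* **(W2)** $f\star(gh)=(f\star g)h$.
* **(W3)** $(kf)\star(kg)=k\big((fk)\star g\big)$, for disjoint $f:X\to Y$, $g:X\to A$ and any $k:Y\to X$.
* **(W4)** Let $f,f':X\to X$ and $g:X\to A$ satisfy $f\perp f'$ and $(f\sqcup f')\perp g$. Then $(f\star f')\perp(f\star g)$ and $(f\sqcup f')\star g=(f\star f')\star(f\star g)$.

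A *parametrized iteration operator* assigns a map $u^\dagger:X\to A$ to each $u:X\to X+A$, subject to four axioms.

* **(P1)** $u^\dagger=u[u^\dagger,1]$.
* **(P2)** $(u(1+h))^\dagger=u^\dagger h$.
* **(P3)** $(ku)^\dagger=k\,(u(k+1))^\dagger$, for $u:X\to Y+A$ and $k:Y\to X$.
* **(P4)** $(t(\nabla+1))^\dagger=t^{\dagger\dagger}$, for $t:X\to X+X+A$.

A wand is *uniform* if, for disjoint pairs $(f,g)$ and $(f',g')$, the equations $fh=hf'$ and $g=hg'$ imply $f\star g=h(f'\star g')$. An iteration operator is *uniform* if $u(h+1)=hu'$ implies $u^\dagger=h(u')^\dagger$. The trace axioms are recalled in the appendix.

**Theorem (Cockett–Lemay).** *In every extensive restriction category the following hold.*

**(a)** *Disjointness is an interference relation. That is, $1\perp0$; $f\perp f$ implies $f=0$; and $f\perp g$ implies*
$$
g\perp f,\qquad \overline f\perp\overline g,\qquad hfk\perp hgl,\qquad f'\perp g'\ \text{ for all } f'\le f,\ g'\le g .
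$$
*Parallel disjoint maps have a join, and $h(f\sqcup g)=hf\sqcup hg$.*

**(b)** *The formula $u^\dagger=u_1\star u_2$ gives a bijection between Kleene wands and parametrized iteration operators.*

**(c)** *The formula $\operatorname{Tr}[u,v]=v[u^\dagger,1]$ gives a bijection between parametrized iteration operators and traces on the coproduct.*

*Both bijections preserve and reflect uniformity.*

An *itegory* is a restriction category with restriction zeroes, a relation satisfying (a), and a wand for that relation. Thus a traced extensive restriction category is the same thing as an extensive restriction category that is an itegory for $\perp$.

## 3. The proof

**Lemma 1.** *For $u:A\to B+C$, $a:B\to D$ and $b:C\to D$, the map $u[a,b]$ is the least upper bound of $u_1a$ and $u_2b$.*

*Proof.* We have $u_1a=u[a,0]\le u[a,b]$, and likewise $u_2b\le u[a,b]$. Let $h$ be any upper bound, and let $d$ decide $u$. Then
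$$
u[a,b]\;=\;d[u_1a,u_2b]\;\le\; d[h,h]\;=\;\overline u\,h\;\le\; h .
$$
The first equality is D2 followed by $[\pi_1a,\pi_2b]$. The second is D1 followed by $h$. ∎

**Lemma 2.** *The assignment $u\mapsto(u_1,u_2)$ is a bijection from maps $A\to B+C$ to disjoint pairs $f:A\to B$, $g:A\to C$.*

*Proof.* By Lemma 1, $u=u[\iota_1,\iota_2]=u_1\iota_1\sqcup u_2\iota_2$. So a map is determined by its components.

Every disjoint pair occurs: if $d$ has components $\overline f,\overline g$, then $d(f+g)$ has components $f,g$ by (1).

It remains to show that $u_1\perp u_2$. Let $d$ decide $u$. Then $d_i\le d\nabla=\overline u$, that is, $d_i=\overline{d_i}\,\overline u$. Taking components in D2 gives $u_i\iota_i=d_iu=\overline{d_i}\,u$. Taking restrictions, by F1 and R3, gives $\overline{u_i}=\overline{d_i}\,\overline u=d_i$. Thus, whenever $d$ decides $u$,
$$
d_i=\overline{u_i}\qquad\text{and}\qquad \overline{u_i}\,u=u_i\iota_i. \tag{2}
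$$
Now let $e$ decide $d$. By (2), $e_i=\overline{d_i}=d_i$, so $e=d$. Hence $d$ is a decision with components $\overline{u_1},\overline{u_2}$. ∎

So **two maps are disjoint exactly when they are the components of a single map**, and that map is unique. Denote it by $\langle f,g\rangle$. Rule (1) and Lemma 1 now read
$$
h\langle f,g\rangle(k+l)=\langle hfk,hgl\rangle,\qquad\qquad \langle f,g\rangle[a,b]=fa\sqcup gb. \tag{3}
$$

### Proof of (a)

The components of $\iota_1$ are $1$ and $0$, so $1\perp0$. If $u=\langle f,f\rangle$, then (2) gives $f=\overline{u_1}\,u\pi_2=u_1\iota_1\pi_2=0$.

Let $f\perp g$. The map $\langle f,g\rangle[\iota_2,\iota_1]$ has components $g,f$, so $g\perp f$. We have $\overline f\perp\overline g$ by F1, and $hfk\perp hgl$ by (3). If $f'\le f$ and $g'\le g$, then $f'=\overline f f'$ and $g'=\overline g g'$ by R2 and R1. The preceding two properties therefore give $f'\perp g'$.

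If $f$ and $g$ are also parallel, (3) gives $f\sqcup g=\langle f,g\rangle\nabla$. Hence $h(f\sqcup g)=\langle hf,hg\rangle\nabla=hf\sqcup hg$. ∎

### Proof of (b)

By Lemma 2, the formulas
$$
u^\dagger=u_1\star u_2,\qquad\qquad f\star g=\langle f,g\rangle^\dagger
$$
are mutually inverse on families of operations of the two types, before any axioms are imposed. We match the axioms.

For $u=\langle f,g\rangle$ of the appropriate type, (3) gives
$$
u[u^\dagger,1]=f(f\star g)\sqcup g,\qquad u(1+h)=\langle f,gh\rangle,
$$
$$
ku=\langle kf,kg\rangle,\qquad u(k+1)=\langle fk,g\rangle .
$$
So P1, P2 and P3 are the same equations as W1, W2 and W3. The last two identities also identify the two uniformity conditions.

It remains to match P4 with W4, and we may assume P2. By Lemma 2, the maps $t:X\to(X+X)+A$ are exactly the maps
$$
t=\langle\langle f,f'\rangle,g\rangle\qquad\text{with } f\perp f'\text{ and }\langle f,f'\rangle\perp g .
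$$
Since $\nabla$ is total, $\langle f,f'\rangle$ and $\langle f,f'\rangle\nabla=f\sqcup f'$ have the same restriction. The conditions on $f,f',g$ are therefore exactly the hypotheses of W4.

Now regard $t$ as a map into $X+(X+A)$. Comparing components gives $t(1+\pi_1)=\langle f,f'\rangle$ and $t(1+\pi_2)=\langle f,g\rangle$. By P2, the components of $t^\dagger$ are $f\star f'$ and $f\star g$. In particular these maps are disjoint, as W4 requires. Finally $t(\nabla+1)=\langle f\sqcup f',g\rangle$ by (3), so
$$
(t(\nabla+1))^\dagger=(f\sqcup f')\star g,\qquad\qquad t^{\dagger\dagger}=(f\star f')\star(f\star g).
$$
Thus P4 holds if and only if W4 does. ∎

Part (c) is the classical result that [8] quotes, and it is proved below. Combined with Lemma 1, it gives the explicit trace formula of [8]:
$$
\operatorname{Tr}[u,v]=v_1(u_1\star u_2)\sqcup v_2 .
$$

## Appendix. Proof of (c)

This argument uses only finite coproducts. It follows the standard route through the Bekić pairing identity [1, 10], and no novelty is claimed for it.

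A *trace* assigns a map $\operatorname{Tr}^XF:A\to B$ to each $F:X+A\to X+B$, subject to five axioms [8, Definition 9.1].

* **Tightening:** $\operatorname{Tr}((1+g)F(1+h))=g(\operatorname{Tr}F)h$.
* **Superposing:** $\operatorname{Tr}(F+g)=(\operatorname{Tr}F)+g$.
* **Sliding:** $\operatorname{Tr}^X(F(k+1))=\operatorname{Tr}^Y((k+1)F)$, for $F:X+A\to Y+B$ and $k:Y\to X$.
* **Yanking:** $\operatorname{Tr}^X[\iota_2,\iota_1]=1_X$.
* **Vanishing:** $\operatorname{Tr}^{X+Y}F=\operatorname{Tr}^Y\operatorname{Tr}^XF$.

It is *uniform* if $F(h+1)=(h+1)F'$ implies $\operatorname{Tr}F=\operatorname{Tr}F'$.

Abbreviate $u^\sharp=[u^\dagger,1]$. Then P1 says $u^\dagger=uu^\sharp$, and P2 is equivalent to
$$
(1+h)\,(u(1+h))^\sharp=u^\sharp h. \tag{4}
$$

**Step 1: tightening and superposing.** We claim that
$$
\operatorname{Tr}[u,v]=vu^\sharp,\qquad\qquad u^\dagger=\operatorname{Tr}[u,\iota_1] \tag{5}
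$$
define a bijection between families $\operatorname{Tr}$ satisfying these two axioms and families $\dagger$ satisfying P2.

Given $\operatorname{Tr}$, define $\dagger$ by the second formula. Tightening gives P2. Applying both axioms to
$$
[u,v]=(1+v)\,([u,\iota_1]+1)\,(1+\nabla)
$$
gives $\operatorname{Tr}[u,v]=v(u^\dagger+1)\nabla=vu^\sharp$.

Given $\dagger$, define $\operatorname{Tr}$ by the first formula. The second is its case $v=\iota_1$, and tightening follows from (4). For superposing, let $g:C\to D$ and consider $\operatorname{Tr}(F+g):A+C\to B+D$. On the summand $A$ it is $(\operatorname{Tr}F)\iota_1$, by tightening. On $C$ it is $g\iota_2$, by (5). This proves the claim.

**Step 2: translating the other axioms.** Under (5), sliding for $F=[u,v]$ reads
$$
v\,[k(u(k+1))^\dagger,1]=v\,[(ku)^\dagger,1].
$$
As $v$ is arbitrary, this is P3. Likewise, uniformity of the trace says that $u(h+1)=hu'$ implies $v[u^\dagger,1]=v[h(u')^\dagger,1]$ for all $v$. This is uniformity of $\dagger$.

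Yanking, and vanishing for $F=[u,v,w]$ with $w$ arbitrary, become
$$
\text{(Y) }\ \iota_2^\dagger=1,\qquad\qquad \text{(B) }\ [u,v]^\sharp=u^\sharp(vu^\sharp)^\sharp ,
$$
where $u:X\to X+Y+B$ and $v:Y\to X+Y+B$. It remains to show, assuming P2 and P3, that Y and B together are equivalent to P1 and P4.

**Step 3: Y and B imply P1 and P4.** Let $t:X\to X+X+A$. By P3, $\nabla(t(\nabla+1))^\dagger=[t,t]^\dagger$. Precomposing with the second injection and using B gives
$$
(t(\nabla+1))^\dagger=(tt^\sharp)^\dagger. \tag{6}
$$
For $u:X\to X+A$, take $t=u(1+\iota_2)$. Then $t(\nabla+1)=u$, and $tt^\sharp=uu^\sharp\iota_2$ by (4). For any $h:X\to A$, P2 and Y give $(h\iota_2)^\dagger=(\iota_2(1+h))^\dagger=h$. So (6) becomes $u^\dagger=uu^\sharp$, which is P1. For general $t$, substituting $tt^\sharp=t^\dagger$ in (6) gives P4.

**Step 4: P1 and P4 imply Y and B.** Equation Y is an instance of P1. For $r:Z\to W+C$ and $k:W\to Z$, P1 and P3 give
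$$
(r(k+1))^\dagger=r\,[k(r(k+1))^\dagger,1]=r(kr)^\sharp. \tag{7}
$$
Put $Z=X+Y$, $s=[u,v]$ and $t=s(\iota_1+\iota_2+1):Z\to Z+Z+B$. Then $t(\nabla+1)=s$. By P2 and (7), $t^\dagger=su^\sharp(\iota_2+1)$. By P4, (7) and P1,
$$
s^\dagger=t^{\dagger\dagger}=su^\sharp(vu^\sharp)^\sharp=\big[\,u^\dagger(vu^\sharp)^\sharp,\ (vu^\sharp)^\dagger\,\big].
$$
Copairing with $1_B$ gives $s^\sharp=[u^\dagger,1](vu^\sharp)^\sharp$, which is B. ∎
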